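\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newtheorem{poc}{Proof of Claim}

\begin{document}

\title{Short subdivisions in the Robber Locating game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Robber Locating game a cop probes one vertex per round, learns its distance from an invisible moving robber, and tries to deduce where he is. Haslegrave, Johnson and Koch showed that she wins on any large $n$-vertex graph once every edge is replaced by a path of one common length $m\geqslant n/2$, and that for a common length this cannot be improved. We show that unequal lengths do much better: every connected $n$-vertex graph has a subdivision on which the cop wins and in which all the paths have length $O(\sqrt n)$. No bound smaller than a power of $n$ is possible. We also determine, up to an additive constant, which lists of lengths at a vertex guarantee a win: it is enough that the $j$th shortest path at each vertex has length at least $j+3$. In particular, length $\Delta+3$ suffices for graphs of maximum degree $\Delta$, where the previous bound was quadratic in $\Delta$, and a connected graph has a subdivision on which the cop wins if and only if it is countable.
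\end{abstract}

\section{Introduction}

Games in which searchers hunt a moving target on a graph differ mainly in how the searchers move and what they are told. In the cave-searching problem of Parsons \cite{Par76} they walk through the graph and see nothing. In Cops and Robbers, due to Quilliot \cite{Qui78} and to Nowakowski and Winkler \cite{NW83}, they walk through the graph and see everything. The central problem on the latter game is Meyniel's conjecture \cite{Fra87} that $O(\sqrt n)$ cops suffice on a connected graph of order $n$; its weak form is the subject of a recent preprint of Erde \cite{Erd26}.

The Robber Locating game gives the searcher complete freedom of movement but only partial information. In each round the robber moves to a neighbouring vertex or stays still, and then the cop probes any vertex and is told its distance from him. She wins as soon as the results so far are consistent with only one current position. A graph is \textit{locatable} if she has a strategy which wins, in finitely many rounds, against every walk of the robber. The game goes back to Seager \cite{Sea12}, and in this form to Carraher, Choi, Delcourt, Erickson and West \cite{CCDEW}. It is a dynamic counterpart of metric dimension \cite{Sla75,HM76}, and is the one-cop case of the localization game \cite{BGGNSS}. As is customary, the cop is female and the robber male.

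Much of the work on this game asks how far a graph must be subdivided to become locatable. Let $G^{1/m}$ be the result of replacing each edge of $G$ with a path of length $m$. For $G$ of order $n$, Carraher et al.\ \cite{CCDEW} proved that $m\geqslant n$ is enough. Haslegrave, Johnson and Koch lowered this to $m\geqslant n/2$ for $n\geqslant 23$ \cite{HJKb}, and complete graphs show that this is exact \cite{HJKa}. They later proved that $m\geqslant 2k+2$ is enough whenever $k$ simultaneous probes per round win on $G$ \cite{HJKc}. Together with their bound on $k$, this gives $m\geqslant(1/2+o(1))\Delta^2$ as a sufficient condition for graphs of maximum degree $\Delta$.

Less is known when the paths may have different lengths. Subdividing one edge can destroy locatability \cite{HJKa,Sea14}, so the results above do not carry over. It was shown in \cite{HJKb} that any lengths of at least $2n$ will do. Bonato, Lehner, Marbach and Nir \cite{BLMN} proved that every locally finite graph has a locatable subdivision, using lengths which depend on the sizes of the spheres about a fixed vertex. In these results unequal lengths are either an obstacle or a device for handling infinite graphs, and they do not reduce the worst case below the order of $n$.

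In this paper we show that they do reduce it. Our main result, in Section~\ref{short}, is that every connected graph of order $n$ has a locatable subdivision whose paths all have length at most $200\lceil\sqrt n\rceil$. The proof uses a local criterion for locatability, given in Section~\ref{local}: it suffices that the $j$th shortest path at each vertex has length at least $j+3$. This criterion replaces both the bound $2n$ and the quadratic bound in $\Delta$ by $\Delta+3$, and it characterises the graphs, finite or infinite, which have a locatable subdivision. In Section~\ref{lower} we show that the criterion is best possible up to an additive constant, as is the bound $\Delta+3$ even for finite graphs. We also show that some graphs of order $n$ require a path of length $\Omega(n^{1/9})$. Thus the optimal length grows polynomially, but we have not determined its exponent.

\section{Subdivisions and degrees}\label{local}

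Throughout, $G$ is a simple connected graph with at least two vertices. Following \cite{HJKb}, for $l:E(G)\to\mathbb Z^+$ we let $G^{1/l}$ be the subdivision in which the edge $e$ becomes a path of length $l(e)$. These paths are the \textit{threads}, and the vertices of $G$ are the \textit{branch vertices}. A vertex is \textit{on} a thread if it belongs to it, and \textit{inside} it if it is also not one of the two ends. We write $d$ for distance in $G^{1/l}$. In this section $G$ may be infinite, and may have vertices of infinite degree.

\begin{thm}\label{crit}
Suppose that the threads at each branch vertex can be listed as a finite or infinite sequence $e_1,e_2,\ldots$ with $l(e_j)\geqslant j+3$ for every $j$. Then $G^{1/l}$ is locatable.
\end{thm}

The theorem becomes false if $j+3$ is replaced by $j-2$ (Theorem~\ref{sharp}).

The cop will keep a branch vertex $p$ and an upper bound on its distance from the robber, and will move $p$ so as to decrease the bound. Strategies which close in on the robber in this way were used for bounded-degree graphs in \cite{HJKc} and for subdivided trees in \cite{BLMN}. To choose the next $p$ she probes the middles of the threads at $p$. Probes of this kind were used in \cite{HJKa,HJKb} to test both ends of a thread at once. Here their use is that one probe tests a thread while also guarding $p$, so no rounds are lost.

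For the rest of this section all threads have length at least $4$. Consider a thread $y_0y_1\cdots y_\ell$ from $p=y_0$ to $u=y_\ell$. Put $a=\lceil\ell/2\rceil$ and $b=\lfloor\ell/2\rfloor$, and call $y_a$ the \textit{centre} of the thread (as seen from $p$). A path between two vertices of the thread which does not follow the thread contains two other whole threads, so
\begin{equation}\label{along}
\min\{\abs{i-i'},8\}\leqslant d(y_i,y_{i'})\leqslant\abs{i-i'}.
\end{equation}
Such a path from $y_a$ has length at least $b+8>a$. Hence
\begin{equation}\label{centre}
d(y_a,x)=\begin{cases}
\abs{a-i}&\text{if }x=y_i,\\
\min\{a+d(p,x),\,b+d(u,x)\}&\text{if $x$ is not inside the thread.}
\end{cases}
\end{equation}
We need three lemmas. The first deals with a robber who has been found inside a thread.

\begin{lem}\label{inside}
Suppose that a probe at $y_a$ returns $\rho<b$. Then the cop can win with at most two more probes, unless the robber was at $y_{\ell-1}$. In that case, after at most two more probes, she has either won or knows that he is adjacent to $u$.
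\end{lem}
\begin{proof}
We may assume $\rho\geqslant1$. By \eqref{centre} the robber was at $y_{a-\rho}$ or $y_{a+\rho}$, and both are inside the thread. Probe $y_{a-\rho-1}$. He is now at some $y_i$ with $i\geqslant a-\rho-1$, so by \eqref{along} any result below $8$ locates him. A larger result shows that he had been at $y_{a+\rho}$.

If $a+\rho\leqslant\ell-2$, probe $y_{a+\rho+2}$. He is at one of $y_{a+\rho-2},\ldots,y_{a+\rho+2}$, and these give different results. If $a+\rho=\ell-1$, probe $u$. He is at one of $y_{\ell-3},\ldots,y_\ell$ or at another neighbour of $u$, so any result other than $1$ locates him.
\end{proof}

\begin{lem}\label{phase}
Let $p$ be a branch vertex whose threads are $e_1,e_2,\ldots$, where $l(e_j)\geqslant j+g_j$ for some integers $g_j\geqslant3$. Suppose that after some probe the cop knows that the robber is within distance $D\geqslant1$ of $p$. Then she can ensure that, for some thread $e_j$, within $j+2$ more probes
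\begin{enumerate}[(i)]
\item if $D=1$, she wins;
\item if $D=2$, she wins or knows a branch vertex within distance $1$ of him;
\item if $D\geqslant3$, she wins or knows a branch vertex within distance $\max\{2,D+1-g_j\}$ of him.
\end{enumerate}
\end{lem}
\begin{proof}
Number the following probes $1,2,\ldots$, and let $x_t$ be the robber's position at probe $t$. Let $u_j$ be the other end of $e_j$, and let $a_j,b_j$ be the values of $a,b$ for $e_j$. At time $j$ the cop probes the centre of $e_j$, and she stops the first time that the result is at most
\[
\max\{a_j,\;b_j+D-g_j\}.
\]
By \eqref{centre}, she stops at once if the robber is ever at $p$.

We first show that she does stop. We may assume $x_1\neq p$. Let $W_t$ be the walk which follows a fixed shortest path from $p$ to $x_1$ and then the robber's moves up to time $t$. It has length at most $D+t$. Let $e_k$ be the thread along which it begins. Suppose that she has not stopped before time $k$ and that $x_k\neq p$, so that $W_k$ does not return to $p$. If $x_k$ is inside $e_k$, the $k$th result is at most $a_k$. Otherwise $W_k$ has passed through $u_k$, so
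\[
d(u_k,x_k)\leqslant D+k-l(e_k)\leqslant D-g_k,
\]
and the result is at most $b_k+D-g_k$. Thus she stops at some time $j\leqslant k$. Let $\rho$ be the result at that time, and use the notation $y_0\cdots y_\ell$, $a$, $b$, $u$ for $e_j$.

Suppose $D\geqslant3$. If $\rho<b$, apply Lemma~\ref{inside}. Otherwise let $E=\max\{1,D-g_j\}$, so that $b\leqslant\rho\leqslant b+E$. If $x_j$ is inside $e_j$ then $x_j=y_1$, and if not then \eqref{centre} gives $\min\{d(p,x_j),d(u,x_j)\}\leqslant E$. In both cases $x_j$ is within distance $E$ of $p$ or $u$. Now probe $u$. Either the result is at most $E+1$, or the robber is within distance $E+1$ of $p$. This proves (iii).

Suppose $D\leqslant2$, so that $\rho\leqslant a$. If $x_j\neq p$ then $W_j$ has not returned to $p$, and its length is at most $D+j<l(e_k)$, so $x_j$ is inside $e_k$. If also $k\neq j$ then $u$ is not an end of $e_k$, so $d(u,x_j)\geqslant5$ and \eqref{centre} gives $\rho>a$, a contradiction. Hence in all cases $x_j=y_i$ for some
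\[
i\leqslant D+j\leqslant\ell-3+D.
\]
If $\rho\geqslant b$ then $a+\rho\geqslant\ell>i$, so $i=a-\rho$ and the cop has won. If $\rho<b$ she applies Lemma~\ref{inside}, whose exceptional case $i=\ell-1$ cannot occur when $D=1$. This proves (i) and (ii).
\end{proof}

The third lemma is for use in the next section. It says that if the threads are twice as long then the cop wins quickly, and only needs the hypothesis near the robber.

\begin{lem}\label{fast}
Suppose that after some probe the cop knows that the robber is within distance $D\geqslant1$ of a branch vertex $w$. Suppose that each branch vertex within distance $3D+3(k+2)$ of $w$ has at most $k$ threads, and that these can be listed so that the $j$th has length at least $2j+3$. Then she can win within $D+3(k+2)$ more probes.
\end{lem}
\begin{proof}
Apply Lemma~\ref{phase} repeatedly, starting at $w$, with $g_j=j+3$. Each application takes at most $k+2$ probes. An application which ends with a distance bound greater than $2$ has decreased the bound by at least $j+2$, which is at least the number of probes it used. These applications therefore use at most $D$ probes altogether, and there are at most three others.

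During this time the robber stays within distance $2D+3(k+2)$ of $w$. Each application starts from a branch vertex within distance $D$ of him. So, inductively, each of these vertices satisfies the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
The cop probes any branch vertex. If the result is not $0$, she applies Lemma~\ref{phase} repeatedly with $g_j=3$. Each application takes finitely many rounds, and either wins or strictly decreases the distance bound. She wins at the latest in the application which starts with bound $1$.
\end{proof}

\begin{cor}\label{degree}
If $l(uv)\geqslant\max\{\deg u,\deg v\}+3$ for every edge $uv$, then $G^{1/l}$ is locatable. In particular, if $G$ has maximum degree $\Delta$ then every subdivision of $G$ whose threads all have length at least $\Delta+3$ is locatable.
\end{cor}
\begin{proof}
Any listing of the threads at a vertex satisfies the hypothesis of Theorem~\ref{crit}.
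\end{proof}

\begin{cor}
A connected graph has a locatable subdivision if and only if it is countable.
\end{cor}
\begin{proof}
Every locatable graph is countable (\cite{HJKc}, Lemma~1). Conversely, enumerate the edges of a countable graph, give the $i$th edge length $i+3$, and apply Theorem~\ref{crit}.
\end{proof}

\section{Subdivisions with short threads}\label{short}

Theorem~\ref{crit} asks for a thread of length more than $\deg v$ at every vertex $v$. We now show that vertices of large degree can be handled much more cheaply.

\begin{thm}\label{main}
Every connected graph $G$ of order $n$ has a locatable subdivision in which every thread has length at most $200\lceil\sqrt n\rceil$.
\end{thm}

The equal-length subdivisions of $K_n$ need threads of length $n/2$ for $n\geqslant11$ \cite{HJKa}, so the freedom to vary the lengths is essential.

Write $q=\lceil\sqrt n\rceil$, so that $q\geqslant2$. We cover the vertices of large degree by a shallow forest, and make the threads of this forest shorter than the other threads which meet it. The cop can then search down the forest, and so discover in $O(q)$ rounds which of its vertices the robber is approaching. This lets her stop him from ever reaching the forest. Away from the forest we make each thread as short as Lemma~\ref{fast} allows. A ball of radius $O(q)$ then contains many vertices, so $O(q)$ probes are enough to detect the robber there.

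\begin{lem}\label{forest}
$G$ contains a rooted forest $F$ with at most $q$ trees, each of depth at most $2$, such that every vertex of $F$ has at most $2q$ children and every vertex of degree at least $2q$ in $G$ belongs to $F$.
\end{lem}
\begin{proof}
Take a maximal family of vertex-disjoint stars with $q$ leaves each, rooted at their centres, and let $U$ be the set of their vertices. There are at most $n/(q+1)\leqslant q$ stars. By maximality, a vertex outside $U$ has fewer than $q$ neighbours outside $U$. So a vertex outside $U$ of degree at least $2q$ has more than $q$ neighbours in $U$.

Take such vertices one at a time, and attach each as a child to a neighbour in $U$ which has so far received the fewest attachments. Fewer than $n$ attachments have been made, so this neighbour has received fewer than $n/q\leqslant q$. Each vertex of $U$ therefore gains at most $q$ children.
\end{proof}

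Fix such a forest $F$, possibly empty, and let $B=V(F)$. For $v\notin B$ let $\deg' v$ be the degree of $v$ in $G-B$. Define
\[
l(uv)=\begin{cases}
40q&\text{if }uv\in E(F),\\
200q&\text{if $uv\notin E(F)$ and $uv$ meets $B$,}\\
2\max\{\deg' u,\deg' v\}+3&\text{if }u,v\notin B.
\end{cases}
\]
Vertices outside $B$ have degree less than $2q$, so lengths of the third kind lie between $5$ and $5q$. We prove that $H=G^{1/l}$ is locatable.

\begin{lem}\label{net}
Each component $K$ of $G-B$ contains a set $N_K$ of at most $q$ vertices such that every vertex of $K$ is within distance $44q$ in $H$ of a vertex of $N_K$.
\end{lem}
\begin{proof}
Let $\delta$ denote distance in the subdivision $K^{1/l}$, which is at least distance in $H$. Let $N_K$ be a maximal set of vertices of $K$ whose pairwise $\delta$-distances exceed $44q$. Only the bound on $\abs{N_K}$ needs proof, and we may assume $\abs{N_K}\geqslant2$.

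Let $w\in N_K$, and take a path in $K$ with as few edges as possible from $w$ to another vertex of $N_K$. Let $P$ be its longest initial segment whose total $l$-length is at most $17q$. This length exceeds $12q$, since no edge of $K$ has length more than $5q$. An edge $uv$ of $P$ has length at most $2\deg' u+2\deg' v+3$, so
\[
12q<4\sum_{v\in V(P)}(\deg' v+1).
\]
As $P$ is a shortest path in $K$, each vertex of $K$ is equal or adjacent to at most three vertices of $P$. Hence more than $q$ vertices of $K$ lie on $P$ or are adjacent to it, and all of them are within $\delta$-distance $22q$ of $w$. These sets of vertices are disjoint for different $w\in N_K$, so $\abs{N_K}<n/q\leqslant q$.
\end{proof}

\begin{lem}\label{alarm}
If a probe at a branch vertex $w\notin B$ returns at most $52q$, then the cop can win.
\end{lem}
\begin{proof}
Apply Lemma~\ref{fast} with $D=52q$ and $k=2q-1$. We have $3D+3(k+2)\leqslant165q$, while $w$ is at distance at least $200q$ from $B$. So we need only consider branch vertices $v\notin B$. At such a vertex, list the threads arising from $G-B$ first. Each of these has length at least $2\deg' v+3$, and each of the others has length $200q\geqslant2k+3$.
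\end{proof}

The next two lemmas allow the cop to defend $B$.

\begin{lem}\label{search}
With at most $5q+1$ probes the cop can either learn that the robber is at distance more than $7q$ from $B$ at the last of these probes, or find a vertex of $B$ which is within distance $7q$ of him at that time, together with its exact distance from him.
\end{lem}
\begin{proof}
There is nothing to do if $B$ is empty. Otherwise she probes all the roots of $F$, and selects one giving the smallest result. She probes its children, selects one giving the smallest result, and probes the children of that vertex. Finally she probes again a vertex $v$ which gave the smallest result of all. This takes at most $q+2q+2q+1$ probes. It is enough to show that if the robber is within distance $7q$ of some $v^*\in B$ at the last probe, then $v=v^*$.

In that case he was within distance $12q$ of $v^*$ throughout, so the result of probing any $w$ differs from $d(w,v^*)$ by at most $12q$. A path between two vertices of $B$ which does not stay in the subdivision of $F$ contains a thread of length $200q$. So if $w\in B$ is in the same tree as $v^*$ then $d(w,v^*)$ is $40q$ times their distance in $F$, which is at most $4$, and otherwise $d(w,v^*)\geqslant200q$. Since $2\cdot12q<40q$, she selects the root of the tree containing $v^*$. If $v^*$ is not that root, she next selects the child which is $v^*$ or its parent. Thus $v^*$ is probed, and it gives a smaller result than every other vertex.
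\end{proof}

\begin{lem}\label{repel}
Suppose that after some probe the cop knows that the robber is within distance $7q$ of a given vertex $v\in B$. Then in finitely many rounds she can either win or reach a time at which he is at distance exactly $7q+1$ from $B$. Unless she wins, he is at distance between $1$ and $7q+1$ from $v$ at each of these rounds.
\end{lem}
\begin{proof}
She probes the centres of the threads at $v$ in turn, for as long as the robber is known to be within distance $7q$ of $v$ after the preceding probe. At each probe his distance $s$ from $v$ is at most $7q+1$. All threads at $v$ have length at least $40q$, so he is on one of them.

Let the probed thread end at $u$. If he is on this thread, which includes the case $s=0$, the result is $a-s$. If he is not, then his distance from $u$ is at least $40q-s\geqslant s+1$, so by \eqref{centre} the result is $a+s$. In the first case she wins, and in the second she learns $s$.

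Unless she wins, he does not visit $v$, and so he stays inside one thread. Therefore $s$ must reach $7q+1$ before she probes that thread. At that time $v$ is the vertex of $B$ nearest to him.
\end{proof}

We can now describe the whole strategy.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e$ be a thread. If $e$ has an end outside $B$, let $K$ be the component of $G-B$ containing that end. A \textit{sweep for $e$} consists of the following steps.
\begin{enumerate}[(a)]
\item Probe the centre of $e$. If the result is at most $b-2$, the robber is not at $y_{\ell-1}$, so win by Lemma~\ref{inside}.
\item If $K$ is defined, probe the vertices of $N_K$ in turn. If some result is at most $52q$, win by Lemma~\ref{alarm}.
\item Carry out the search of Lemma~\ref{search}.
\end{enumerate}
A sweep which does not lead to a win takes at most $6q+2\leqslant7q$ probes. Whenever step (c) finds a vertex of $B$ within distance $7q$ of the robber, the cop follows it with the procedure of Lemma~\ref{repel}, which we do not count as part of the sweep.

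She begins by performing step (c) once on its own, followed if necessary by Lemma~\ref{repel}. Then she takes the components $K$ of $G-B$ one at a time, and performs one sweep for each thread with an end in $K$. Finally she performs one sweep for each thread with both ends in $B$. Suppose for a contradiction that she does not win.

\begin{clm}\label{avoid}
From the start of the first sweep onwards, the robber never visits $B$. At step (a) of each sweep his distance from $B$ is at least $7q$.
\end{clm}
\begin{poc}
By Lemmas~\ref{search} and~\ref{repel}, he is at distance more than $7q$ from $B$ at the probe preceding each sweep. He cannot reach $B$ during the at most $7q$ rounds of the sweep. Between sweeps he stays outside $B$ by Lemma~\ref{repel}.
\end{poc}

\begin{clm}\label{away}
From the start of the first sweep belonging to a component $K$ until the end of the last, the robber is at distance at least $3$ from every vertex of $K$.
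\end{clm}
\begin{poc}
Suppose that he is within distance $2$ of a vertex of $K$ at some round of one of these sweeps. By Lemma~\ref{net}, some vertex of $N_K$ returns at most $44q+2+7q\leqslant52q$ in step (b) of that sweep, and the cop wins. Between sweeps he is within distance $7q+1$ of $B$, whereas $K$ is at distance at least $200q$ from $B$.
\end{poc}

By Claim~\ref{avoid}, the robber remains in one component of $H-B$. There are two possibilities. This component may be the inside of a thread $e$ with both ends in $B$. Otherwise it consists of a component $K$ of $G-B$ together with the insides of all threads having an end in $K$. In the second case, Claim~\ref{away} shows that he stays inside one such thread $e$ throughout the sweeps belonging to $K$.

In either case, at step (a) of the sweep for $e$ he is inside $e$ and at distance at least $3$ from both of its ends. By \eqref{centre} the result of that probe is at most $a-3\leqslant b-2$, so the cop wins. This contradiction completes the proof.
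\end{proof}

\section{Lower bounds}\label{lower}

All our lower bounds use the same strategy for the robber: at each junction he chooses a route which the cop will not have time to single out. This idea is familiar from complete graphs \cite{HJKa} and from infinite trees \cite{BLMN}, and we state it in a general form.

\begin{lem}\label{evade}
Let $X$ be a non-empty set of vertices of a graph $H$, and let $k,t\geqslant1$. Suppose that for each $v\in X$ there is a family of at least $kt+2$ paths from $v$ to $X\setminus\{v\}$, disjoint apart from $v$ and each of length at most $t$, with the following property. For every vertex $y$ one can discard at most $k$ of the paths so that, for every $s\geqslant1$, the vertices $s$ steps along the remaining paths (of length at least $s$) are all at the same distance from $y$. Then $H$ is not locatable.
\end{lem}
\begin{proof}
Fix a strategy for the cop, and suppose that the results so far are consistent with the robber being at $v\in X$. Consider robbers who run from $v$ at full speed along the paths of the family. At the $s$th subsequent probe, discard the paths which are exceptional for the probed vertex, and answer with the common distance of the robbers on the surviving paths. Continue until, after some probe, a surviving robber is at the end of his path.

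This takes at most $t$ probes, so at least two robbers survive each of them. They are at different vertices, so the cop has not won. We now repeat the argument from the vertex of $X$ which has been reached. Joining the chosen paths together gives a walk against which her strategy never wins.
\end{proof}

We first show that Theorem~\ref{crit} and Corollary~\ref{degree} lose at most a constant. The second part uses projective planes, whose incidence graphs are known to need many simultaneous probes \cite{BHM}.

\begin{thm}\label{sharp}
\begin{enumerate}[(i)]
\item Let $l_1\leqslant l_2\leqslant\cdots$ be a list of positive integers with $l_j\leqslant j-2$ for some $j$. Then there is a non-locatable subdivided tree in which the threads at every branch vertex have exactly these lengths.
\item If $G$ is the incidence graph of a finite projective plane and has degree $\Delta$, then $G^{1/m}$ is not locatable for any $m\leqslant\Delta-2$.
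\end{enumerate}
\end{thm}
\begin{proof}
In both parts we apply Lemma~\ref{evade} with $k=1$ and with $X$ the set of branch vertices.

For (i), take the infinite tree whose edges are coloured so that every vertex meets exactly one edge of each colour $i$, and give those edges length $l_i$. Let $t=j-2$, and at each branch vertex $v$ use the threads of colours $1,\ldots,j$. For a probe $y$, discard the thread leading from $v$ towards $y$, if it is one of these. The vertex $s$ steps along any other thread is at distance $d(y,v)+s$ from $y$.

For (ii), let $t=m$ and use all $\Delta\geqslant m+2$ threads at $v$. Let the probe $y$ be on the thread between $\alpha$ and $\beta$, where $\alpha$ is in the same vertex class of $G$ as $v$. If $\alpha=v$, discard the thread to $\beta$. Otherwise discard the thread to the unique common neighbour of $\alpha$ and $v$, which is $\beta$ if $\beta$ is adjacent to $v$.

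Every remaining neighbour $w$ of $v$ is at distance $2$ from $\beta$ in $G$. Its distance from $\alpha$ in $G$ is $1$ if $\alpha=v$, and $3$ otherwise. So $d(y,w)$ does not depend on $w$. Since $y$ is not inside the thread from $v$ to $w$, the vertex $s$ steps along that thread is at distance
\[
\min\{d(y,v)+s,\;d(y,w)+m-s\}
\]
from $y$, and this does not depend on $w$ either.
\end{proof}

Consequently, whenever $\Delta-1$ is a prime power, the least $M$ such that $G^{1/m}$ is locatable for all $m\geqslant M$ and all finite connected $G$ of maximum degree $\Delta$ satisfies $\Delta-1\leqslant M\leqslant\Delta+3$. In particular, the factor $1/2$ in the bound $n/2$ of \cite{HJKb} has no counterpart for degrees.

Finally we show that no choice of lengths can bring the bound in Theorem~\ref{main} below a power of $n$.

\begin{thm}\label{poly}
For every positive integer $L$ there is a connected graph with at most $361L^9$ vertices, no subdivision of which with all threads of length at most $L$ is locatable.
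\end{thm}
\begin{proof}
Take a set $X$ of $N=3L^2(4L^2+2)+1\leqslant19L^4$ vertices, called \textit{hubs}. Join each pair of hubs by a path with $2L$ edges, through new vertices, and add a vertex $z$ adjacent to all the hubs. This graph has $1+N+\binom N2(2L-1)\leqslant N^2L\leqslant361L^9$ vertices.

Consider a subdivision with all threads of length at most $L$. Let $h_w\leqslant L$ be the length of the thread from $z$ to the hub $w$. Call the subdivided path between hubs $v$ and $w$ their \textit{route}, and let $\tau_{vw}$ be its length, so that $2L\leqslant\tau_{vw}\leqslant2L^2$. No route is shorter than a detour through $z$. Hence $d(z,w)=h_w$, and $d(v,w)=h_v+h_w$ for distinct hubs $v$ and $w$.

Associate at most two hubs with each vertex $y$, as follows. If $y\neq z$ is on the thread from $z$ to a hub, take that hub. If $y$ is an internal vertex of a route, take the two ends of the route. If $y=z$, take none. Let $w$ be a hub not associated with $y$. Any path from $y$ to $w$ meets $z$ or another hub before it reaches $w$, so by the previous paragraph
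\begin{equation}\label{viaz}
d(y,w)=d(y,z)+h_w.
\end{equation}

Fix a hub $v$. For the other hubs $w$, the number $\tau_{vw}+h_w$ lies between $1$ and $3L^2$. So it takes one value $\sigma$ for at least $4L^2+2$ of them, and we use the routes from $v$ to these hubs. Given a probe $y$, discard the routes to hubs associated with $y$. If the route to $w$ remains, then $y$ is not an internal vertex of it. By \eqref{viaz}, the vertex $s$ steps along it is at distance
\[
\min\{d(y,v)+s,\;d(y,w)+\tau_{vw}-s\}=\min\{d(y,v)+s,\;d(y,z)+\sigma-s\}
\]
from $y$, which does not depend on $w$. Lemma~\ref{evade} therefore applies with $k=2$ and $t=2L^2$.
\end{proof}

Let $\lambda(n)$ be the least $L$ such that every connected graph with at most $n$ vertices has a locatable subdivision with all threads of length at most $L$. Theorems~\ref{main} and~\ref{poly} give
\[
(n/361)^{1/9}-1\leqslant\lambda(n)\leqslant200\lceil\sqrt n\rceil,
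\]
and the correct exponent remains open.

\begin{thebibliography}{99}

\bibitem{BHM} A. Bonato, M. A. Huggan and T. G. Marbach,
The localization number of designs,
\textit{J. Combin. Des.} \textbf{29} (2021), 175--192.

\bibitem{BLMN} A. Bonato, F. Lehner, T. G. Marbach and JD Nir,
Locally finite graphs and their localization numbers,
arXiv:2404.02409 (2024).

\bibitem{BGGNSS} B. Bosek, P. Gordinowicz, J. Grytczuk, N. Nisse, J. Sok\'o\l\ and M. \'Sleszy\'nska-Nowak,
Localization game on geometric and planar graphs,
\textit{Discrete Appl. Math.} \textbf{251} (2018), 30--39.

\bibitem{CCDEW} J. Carraher, I. Choi, M. Delcourt, L. H. Erickson and D. B. West,
Locating a robber on a graph via distance queries,
\textit{Theoret. Comput. Sci.} \textbf{463} (2012), 54--61.

\bibitem{Erd26} J. Erde,
A proof of the weak Meyniel Conjecture,
arXiv:2611.36721 (2026).

\bibitem{Fra87} P. Frankl,
Cops and robbers in graphs with large girth and Cayley graphs,
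\textit{Discrete Appl. Math.} \textbf{17} (1987), 301--305.

\bibitem{HM76} F. Harary and R. A. Melter,
On the metric dimension of a graph,
\textit{Ars Combin.} \textbf{2} (1976), 191--195.

\bibitem{HJKa} J. Haslegrave, R. A. B. Johnson and S. Koch,
The Robber Locating game,
\textit{Discrete Math.} \textbf{339} (2016), 109--117.

\bibitem{HJKb} J. Haslegrave, R. A. B. Johnson and S. Koch,
Subdivisions in the Robber Locating game,
arXiv:1509.04701 (2015).

\bibitem{HJKc} J. Haslegrave, R. A. B. Johnson and S. Koch,
Locating a robber with multiple probes,
\textit{Discrete Math.} \textbf{341} (2018), 184--193.

\bibitem{NW83} R. Nowakowski and P. Winkler,
Vertex-to-vertex pursuit in a graph,
\textit{Discrete Math.} \textbf{43} (1983), 235--239.

\bibitem{Par76} T. D. Parsons,
Pursuit-evasion in a graph,
in \textit{Theory and Applications of Graphs}, Lecture Notes in Mathematics \textbf{642}, Springer, 426--441.

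\bibitem{Qui78} A. Quilliot,
\textit{Jeux et points fixes sur les graphes},
Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\bibitem{Sea12} S. Seager,
Locating a robber on a graph,
\textit{Discrete Math.} \textbf{312} (2012), 3265--3269.

\bibitem{Sea14} S. Seager,
Locating a backtracking robber on a tree,
\textit{Theoret. Comput. Sci.} \textbf{539} (2014), 28--37.

\bibitem{Sla75} P. J. Slater,
Leaves of trees,
\textit{Congr. Numer.} \textbf{14} (1975), 549--559.

\end{thebibliography}
\end{document}
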